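# Most stringent testing for principal components without eigenvalue gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin, Paindaveine and Verdebout (2010) constructed rank-based tests for a principal direction, and for the proportion of scatter carried by the last principal components, in elliptical families. Their validity theory needs an eigenvalue gap, and their optimality theory needs all eigenvalues to be distinct. We remove both assumptions. For each problem, one test has level α for every sample size, spectrum and radial distribution. At every radial density with finite Fisher information, the same test is asymptotically most stringent, both globally and at each point of the null boundary. The construction applies to any hypothesis on shape, smooth or not. We show that ties strictly worsen the optimal stringency, and we determine it to first order as α → 0. We also give tuning-free tests, which can be based on ranks, that are asymptotically exact at ties and lose no efficiency away from them.

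## 1. Introduction

### 1.1. Two testing problems

Consider $n$ independent observations from a $k$-variate elliptical distribution whose shape matrix $V$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_k$. Fix a unit vector $\beta^0$, an integer $1\le q<k$ and a number $0<p<(k-q)/k$. We test each of the following hypotheses against its complement:

$$\text{(a)}\quad \mathcal H_0^\beta:\ V\beta^0=\lambda_1\beta^0,\qquad\qquad \text{(b)}\quad \mathcal H_0^\Lambda:\ \sum_{j>q}\lambda_j\ge p\sum_{j=1}^k\lambda_j .$$

The Gaussian tests go back to Anderson (1963), and Davis (1977) gave a kurtosis correction for (b). Hallin, Paindaveine and Verdebout (2010), henceforth HPV, obtained signed-rank tests in their Propositions 6.2 and 6.3. They write (b) as an equality, with the same one-sided alternative.

The HPV tests have pointwise asymptotic level $\alpha$ under smooth radial densities, provided that $\lambda_1>\lambda_2$ in (a) and $\lambda_q>\lambda_{q+1}$ in (b). At one preselected radial density, and when all eigenvalues are distinct, they are locally asymptotically most stringent for (a) and most powerful for (b).

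Later work studied problem (a) with $\lambda_1/\lambda_2\to1$. Paindaveine, Remy and Verdebout (2020a, 2020b) treat Gaussian and sign tests, and Paindaveine, Peralvo Maroto and Verdebout (preprint) treat rank tests. These papers show that tests of the HPV type remain valid, and they describe the limiting experiments. To our knowledge, they do not provide a most stringent test when the gap is of order $n^{-1/2}$, and they do not address (b). Perry et al. (2024) make inference on a proportion of explained variance, but their target depends on the sample singular vectors.

The gap matters in simple cases. Take $k=3$, $q=2$, $p=0.1$ and $V\propto\operatorname{diag}(8,1,1)$. The Anderson and Davis tests of nominal level $0.05$ then have limiting rejection probability $0.155$ (Section 5.3).

### 1.2. Results

The *shortcoming* of a test at an alternative is the amount by which its power falls below the power envelope. A most stringent test minimizes the largest shortcoming. For each of (a) and (b), we construct one sequence of tests with the following properties (Propositions 3.1, 4.1 and 4.2).

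1. Its level is at most $\alpha$ for every $n$, every location, every null shape matrix and every radial distribution.
2. At every radial density with finite Fisher information, it is locally asymptotically most stringent at every point of the null boundary, whatever the multiplicities.
3. At the same densities, it is asymptotically most stringent over the whole alternative.
4. Where the HPV theory applies, it has the local power of the HPV test with correctly specified scores.

The competitors in 2 and 3 may know the location and the radial distribution. In problem (b), "most stringent" cannot be strengthened to "most powerful": a locally asymptotically most powerful test exists at a boundary point if and only if $\lambda_q>\lambda_{q+1}$ there.

These tests are defined through Gaussian minimax problems, for which we have no closed form at ties. Section 5 therefore adds tests with explicit $p$-values. Their level is asymptotic, uniformly over compact sets of shapes. With an efficient estimator of shape, they are optimal in the presence of a gap, and optimal to first order as $\alpha\to0$ at ties. The dimension $k$ is fixed throughout.

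### 1.3. Methods

HPV parametrize by eigenvalues and eigenvectors, which is impossible at ties. We keep the shape matrix as the parameter, so that the model is smooth and the null hypothesis has corners. A localization lemma then shows that a Gaussian testing problem is hardly more difficult than its hardest bounded part. This lets one test be optimal in all regions at once.

Several ingredients are borrowed.

- Localization by a preliminary estimator is due to Le Cam (1986). Score estimation follows Stone (1975) and Bickel (1982).
- Approximation by cones goes back to Chernoff (1954). We use it in the form of cone reducibility (Bonnans and Shapiro, 2000).
- Elliott, Müller and Watson (2015) compute nearly optimal tests in nonstandard limit problems and combine them with standard tests.
- For limit laws of sample eigenvalues at ties, see Anderson (1963) and Eaton and Tyler (1991).
- Section 5 combines conditioning on sample eigenvectors (Choi, Taylor and Tibshirani, 2017) with conditioning on active constraints (Al Mohamad et al., 2020; Cox and Shi, 2023).

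### 1.4. Outline of the paper and notation

Section 2 describes the model. Section 3 treats arbitrary hypotheses on shape, Section 4 specializes to principal components, and Section 5 gives the explicit tests. Proofs are in the Appendix.

Let $k\ge2$, $0<\alpha<1/2$ and $z=\Phi^{-1}(1-\alpha)$. Write $\chi_{D,\alpha}$ for the square root of the upper $\alpha$-quantile of $\chi^2_D$. Let $\mathcal S$ be the space of symmetric $k\times k$ matrices with trace zero, equipped with the Frobenius norm $|\cdot|$, and let $d=\dim\mathcal S$. The letter $Z$ denotes a standard normal element of $\mathcal S$. A *Gaussian test* is a measurable map $\psi:\mathcal S\to[0,1]$, and $\mathbb E_\mu\psi=\mathbb E\psi(\mu+Z)$.

We put $c_j=p$ for $j\le q$ and $c_j=p-1$ for $j>q$. Hypothesis (b) then reads $\sum_jc_j\lambda_j\le0$.

## 2. Main assumptions

### 2.1. Elliptical families

Let $\mathcal V$ be the set of positive definite $k\times k$ matrices with determinant one. Under $\mathrm P_{\theta,V,G}$,

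$$X_i=\theta+r_iV^{1/2}U_i,\qquad i=1,\dots,n.$$

Here $V\in\mathcal V$, the $U_i$ are uniform on the unit sphere, the $r_i$ have an arbitrary law $G$ on $(0,\infty)$, and all these variables are independent.

Call $G$ *regular* if it has a density proportional to $r^{k-1}f(r)$, where $f$ is locally absolutely continuous and

$$\mathcal J(G)=\mathbb E\,K(r_1)^2<\infty,\qquad K(r)=-rf'(r)/f(r).$$

This includes all densities allowed by HPV. Put $\iota=\mathcal J(G)/\{2k(k+2)\}$.

### 2.2. Coordinates for shape

For $|\det B|=1$, define the chart $\ell_B(V)=\log(B^{-1}VB'^{-1})\in\mathcal S$. Replacing $B$ by another root of $BB'$ changes $\ell_B$ by a linear isometry. The affine-invariant distance on $\mathcal V$ is $\rho(V,BB')=|\ell_B(V)|$, and $\mathcal B(V,t)$ denotes the closed $\rho$-ball.

If $|\det A|=1$, $g,\eta\in\mathcal S$, $|g|,|\eta|\le1$ and $B=Ae^{g/2}$, then

$$\ell_B(Ae^{g+\eta}A')=\eta+O(|g|\,|\eta|),\tag{2.1}$$

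with a constant depending on $k$ only. Indeed, $\log(e^{-g/2}e^{g+\eta}e^{-g/2})-\eta$ is smooth and vanishes when $g=0$ or $\eta=0$.

### 2.3. Stringency

Let $\mathcal H_0$ and $\mathcal H_1$ be disjoint subsets of $\mathcal V$, and fix $(\theta,G)$. An *oracle test* is a test $\psi$ with $\mathbb E_{\theta,V,G}\psi\le\alpha$ for all $V\in\mathcal H_0$. The envelope $\Pi_n(V)$ is the supremum of $\mathbb E_{\theta,V,G}\psi$ over oracle tests. For $\mathcal A\subset\mathcal V$, put

$$S_n(\psi;\mathcal A)=\sup_{V\in\mathcal A\cap\mathcal H_1}\{\Pi_n(V)-\mathbb E_{\theta,V,G}\psi\},\qquad S_n^*(\mathcal A)=\inf_{\psi\text{ oracle}}S_n(\psi;\mathcal A),$$

with $\sup\emptyset=0$.

We often use the following *rescaling*. Multiplying a test of level $\alpha+\varepsilon$ by $\alpha/(\alpha+\varepsilon)$ restores level $\alpha$ and costs at most $\varepsilon/\alpha$ in power.

## 3. Most stringent tests for arbitrary hypotheses on shape

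### 3.1. Gaussian approximations

The first lemma is the form of local asymptotic normality that we need; compare Hallin and Paindaveine (2006).

**Lemma 3.1.** *Let $G$ be regular and $R<\infty$. Given $\theta$ and $B$, for every test $\psi$ of the sample there is a Gaussian test $\tilde\psi$, and for every $\tilde\psi$ there is a $\psi$, such that*

$$\sup_{V:\ \sqrt{n\iota}\,\rho(V,BB')\le R}\big|\mathbb E_{\theta,V,G}\psi-\mathbb E_{\sqrt{n\iota}\,\ell_B(V)}\tilde\psi\big|=o(1).$$

*The remainder depends only on $k$, $G$ and $R$.*

The second lemma requires no knowledge of $\theta$, $G$ or the base point. Put $\delta_n=n^{-1/3}$.

**Lemma 3.2.** *For large $n$, there are statistics $A\in\mathcal V$ and $N\in\{0,1,\dots\}$, computed from a pilot subsample and taking countably many values, and a randomized statistic $Y\in\mathcal S$, with the following properties.*

*(i) There is a sequence $\varepsilon_n\to0$, depending only on $k$, such that the following holds under every $\mathrm P_{\theta,V,G}$. Outside a pilot event of probability at most $\varepsilon_n$, we have $\rho(A^2,V)\le\delta_n$, and the law of $Y$ given the pilot is within $\varepsilon_n$ in total variation of the law of $\sqrt N\ell_A(V)+Z$.*

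*(ii) If $G$ is regular, then $N/n\to\iota$ in probability, uniformly in $(\theta,V)$.*

The envelope has a Gaussian counterpart which does not involve $G$:

$$\bar\Pi_N(V)=\sup\big\{\mathbb E_0\psi:\ \mathbb E_{\sqrt N\ell_{V^{1/2}}(W)}\psi\le\alpha\ \text{ for all }W\in\mathcal H_0\big\}.$$

**Lemma 3.3.** *If $G$ is regular and $N_n/n\to\iota$, then $\sup_V|\Pi_n(V)-\bar\Pi_{N_n}(V)|\to0$, uniformly in $\mathcal H_0$.*

### 3.2. Localization

For $\mathcal T\subset\mathcal V$, a map $\mu:\mathcal T\to\mathcal S$ and a function $\Pi:\mathcal T\to[0,1]$, define

$$s(\mathcal T,\mu,\Pi)=\inf_\psi\ \sup_{V\in\mathcal T\cap\mathcal H_1}\{\Pi(V)-\mathbb E_{\mu(V)}\psi\}_+ .$$

The infimum is over Gaussian tests with $\mathbb E_{\mu(V)}\psi\le\alpha$ on $\mathcal T\cap\mathcal H_0$. Identify $\mathcal S$ isometrically with $\mathbb R^d$.

**Lemma 3.4.** *For an integer $R\ge1$ and $x\in\mathbb Z^d$, let $\mathcal T_x=\{V\in\mathcal T:|\mu(V)-x|_\infty\le R\}$. Then*

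$$s(\mathcal T,\mu,\Pi)\le\sup_x s(\mathcal T_x,\mu,\Pi)+\frac{2d}{\alpha R}.$$

### 3.3. The test

For each possible value of $(A,N)$, choose a Gaussian test $\psi_{A,N}$ that attains

$$s\big(\mathcal B(A^2,\delta_n),\ \sqrt N\ell_A,\ \bar\Pi_N\big)$$

to within $1/n$. Define

$$\phi_n=\frac{\alpha}{\alpha+2\varepsilon_n}\,\psi_{A,N}(Y).\tag{3.1}$$

For the finitely many $n$ not covered by Lemma 3.2, put $\phi_n=\alpha$.

**Proposition 3.1.** *Let $\mathcal H_0$ and $\mathcal H_1$ be arbitrary disjoint subsets of $\mathcal V$.*

*(i) We have $\mathbb E_{\theta,V,G}\phi_n\le\alpha$ for all $n$, all $\theta$, all $V\in\mathcal H_0$ and all $G$.*

*(ii) For every regular $G$, every $\theta$ and every $\mathcal A\subset\mathcal V$,*

$$S_n(\phi_n;\mathcal A)\le S_n^*(\mathcal A^+)+o(1),\qquad \mathcal A^+=\{V:\rho(V,\mathcal A)\le2n^{-1/3}\}.$$

*The remainder depends only on $k$, $\alpha$ and $G$. In particular, $S_n(\phi_n;\mathcal V)-S_n^*(\mathcal V)\to0$.*

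## 4. Optimal tests for principal components

From now on, $\mathcal H_0$ is $\mathcal H_0^\beta$ or $\mathcal H_0^\Lambda$, and $\mathcal H_1$ is its complement.

### 4.1. The local null hypotheses

Let $V_0\in\partial\mathcal H_0$. After a rotation, $V_0=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$, and in (a) $\beta^0$ is the first basis vector. We attach to $V_0$ a multiplicity $m$, a closed convex cone $C\subset\mathcal S$ and an integer $D$.

In problem (a), let $m$ be the multiplicity of $\lambda_1$ and let $J=\{2,\dots,m\}$. Put

$$C=\{h:\ h_{1j}=0\text{ for }j\ge2,\ \ h_{JJ}\preceq h_{11}I\},\qquad D=k-1+\frac{m(m-1)}2 .$$

In problem (b), if $\lambda_q>\lambda_{q+1}$, let $m=1$ and $J=\emptyset$. Otherwise let $J=\{j:\lambda_j=\lambda_q\}$ and $m=|J|$. Let $\kappa(M)$ be the sum of the $|J\cap\{1,\dots,q\}|$ largest eigenvalues of $M$, and let $M^\circ$ be the traceless part of $M$. Let $\bar c_j$ equal $c_j$ off $J$, and the average of $c$ over $J$ on $J$. Put

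$$C=\Big\{h:\ \sum_j\bar c_j\lambda_jh_{jj}+\lambda_q\,\kappa(h_{JJ}^\circ)\le0\Big\},\qquad D=\frac{m(m+1)}2 .$$

Terms involving an empty $J$ are omitted. In both problems, $m=1$ is exactly the gap condition of HPV.

**Lemma 4.1.** *The cone $C$ is the inverse image of a pointed closed convex cone under a linear map onto $\mathbb R^D$. There is a smooth local diffeomorphism $\Xi$ of $\mathcal S$, with $\Xi(0)=0$ and derivative the identity at $0$, such that for $V$ near $V_0$,*

$$V\in\mathcal H_0\iff\Xi\big(\ell_{V_0^{1/2}}(V)\big)\in C.$$

### 4.2. Optimality at every boundary point

For testing $\mu\in C$ from $\mu+Z$, the envelope at $\mu\notin C$ is $\Phi(\operatorname{dist}(\mu,C)-z)$. This is because the Neyman–Pearson test against the nearest point of $C$ has level $\alpha$ on all of $C$. The optimal stringency is therefore

$$s(C)=\min_\psi\ \sup_{\mu\notin C}\{\Phi(\operatorname{dist}(\mu,C)-z)-\mathbb E_\mu\psi\},$$

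where $\psi$ has level $\alpha$ on $C$. The minimum exists by weak compactness of the set of tests.

**Proposition 4.1.** *Let $G$ be regular, let $V_0\in\partial\mathcal H_0$, and let $\mathcal A_n=\mathcal B(V_0,\zeta_n)$ with $\zeta_n\to0$ and $\sqrt n\,\zeta_n\to\infty$. Then, uniformly on $\mathcal A_n\cap\mathcal H_1$,*

$$\Pi_n(V)=\Phi\big(\sqrt{n\iota}\,\rho(V,\mathcal H_0)-z\big)+o(1).$$

*Moreover,*

$$\lim_n S_n(\phi_n;\mathcal A_n)=\lim_nS_n^*(\mathcal A_n)=s(C).$$

### 4.3. The cost of a tie

In problem (a), the *chi-square test* rejects when $2\sum_{j\ge2}Y_{1j}^2>\chi^2_{k-1,\alpha}$, where $Y=\mu+Z$. It is the limiting form of the HPV test. Let $s_\chi<1-\alpha$ be its largest shortcoming when $m=1$.

**Proposition 4.2.**

*(i) If $m=1$, then $s(C)=s_\chi$ in (a) and $s(C)=0$ in (b). At every regular $G$, the local power of $\phi_n$ is that of the chi-square test in (a), and equals the envelope in (b).*

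*(ii) If $m\ge2$, then $s(C)>s_\chi$ in (a) and $s(C)>0$ in (b). In (a), the chi-square test has largest shortcoming $1-\alpha$. In (b), no sequence of tests with asymptotic level $\alpha$ at $V_0$ attains the envelope at all local alternatives.*

*(iii) For every $m$, we have $s(C)\le(\chi_{D,\alpha}-z)/\sqrt{2\pi}$. As $\alpha\to0$, both sides equal*

$$\frac{(D-1)\log z}{\sqrt{2\pi}\,z}+O(1/z).$$

## 5. Explicit pseudo-Gaussian and rank-based tests

### 5.1. The estimators

Fix $G$. We start from an estimator $\hat V\in\mathcal V$ and a statistic $N$ measuring its precision.

**Assumption (E).** There is a deterministic sequence $N_n\to\infty$ such that, under every sequence $\mathrm P_{\theta_n,V_n,G}$, we have $N/N_n\to1$ in probability and $\sqrt N\ell_{V_n^{1/2}}(\hat V)\to Z$ in law.

Here are three examples.

- The normalized sample covariance matrix satisfies (E) under finite fourth moments, with $N=n/\{2(1+\hat\kappa_k)\}$, where $\hat\kappa_k$ is the sample kurtosis.
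- The R-estimator of Hallin, Oja and Paindaveine (2006), with scores from $f$ and under a density $g$, has $N_n=n\mathcal J(f,g)^2/\{2k(k+2)\mathcal J(f)\}$. This holds under their assumptions, and they estimate the cross-information $\mathcal J(f,g)>0$ consistently.
- The estimator $A\exp(Y/\sqrt N)A$ from Lemma 3.2 satisfies (E) with $N_n=n\iota$ at every regular $G$, by (2.1).

The result in the second example is stated at a fixed parameter. To obtain it along sequences, express the data in the affine frame formed by the first $k+1$ observations, estimate from the remaining ones, and transform back. This makes the estimator exactly affine-equivariant, and conditioning on the frame gives the same limit law.

### 5.2. The $p$-values

In problem (b), let $\hat\lambda_1>\dots>\hat\lambda_k$ be the eigenvalues of $\hat V$. Put

$$y_j=\sqrt N\log\hat\lambda_j,\qquad u_j=\frac{c_j\hat\lambda_j}{(\sum_ic_i^2\hat\lambda_i^2)^{1/2}},\qquad T=\sqrt N\sum_ju_j,\qquad Q=0,\qquad\gamma=1,$$

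$$\mathcal P=\{x\in\mathbb R^k:\ x_1\ge\dots\ge x_k,\ \ \langle u,x-y\rangle+T\le0\}.$$

The usual Wald test rejects when $T>z$. With the sample covariance matrix it is the test of Davis. Our test accepts whenever $T\le0$.

In problem (a), put $y_1=\sqrt N\log(\beta^{0\prime}\hat V\beta^0)$. Let $y_2>\dots>y_k$ be $\sqrt N$ times the log-eigenvalues of the compression of $\hat V$ to the orthogonal complement of $\beta^0$. Put

$$Q=2N\{(\beta^{0\prime}\hat V\beta^0)(\beta^{0\prime}\hat V^{-1}\beta^0)-1\},\qquad\gamma=k-1,\qquad\mathcal P=\{x:x_1\ge\dots\ge x_k\}.$$

In both problems, let $x$ be the Euclidean projection of $y$ on $\mathcal P$. Put

$$\nu=\#\{j:x_j=x_{j+1}\},\qquad L=(Q+|y-x|^2)^{1/2},\qquad e=(y-x)/L,$$

$$\omega(t)=t^{\gamma+\nu-1}\prod_{i<j}\Big(1+(t-L)\frac{e_i-e_j}{y_i-y_j}\Big)_+,\qquad \hat\pi=\frac{\int_L^\infty\omega(t)e^{-t^2/2}\,dt}{\int_{t_0}^\infty\omega(t)e^{-t^2/2}\,dt}.\tag{5.1}$$

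In (a), the product is restricted to $i\ge2$. We take $t_0=-\infty$ in (b) when $\nu=0$, and $t_0=0$ otherwise. The test $\tilde\phi_n$ rejects when $\hat\pi\le\alpha$, and accepts if (5.1) is undefined.

**Proposition 5.1.** *Let (E) hold, and let $V_n$ stay in a compact subset of $\mathcal V$.*

*(i) If $V_n\in\mathcal H_0$, then $\limsup\mathbb E\tilde\phi_n\le\alpha$. If $V_n$ is a fixed point of $\partial\mathcal H_0$, then $\mathbb E\tilde\phi_n\to\alpha$, whatever the multiplicities.*

*(ii) Suppose that $V_n\to V_0\in\partial\mathcal H_0$ with $m=1$, and that $\sqrt{N_n}\rho(V_n,\mathcal H_0)$ is bounded. With probability tending to one, $\tilde\phi_n$ equals $1\{Q>\chi^2_{k-1,\alpha}\}$ in (a) and $1\{T>z\}$ in (b).*

*(iii) If $\sqrt{N_n}\rho(V_n,\mathcal H_0)\to\infty$, then $\mathbb E\tilde\phi_n\to1$. If $V_n\in\mathcal H_1$ and $V_n\to V_0\in\partial\mathcal H_0$, then*

$$\mathbb E\tilde\phi_n\ge\Phi\big(\sqrt{N_n}\rho(V_n,\mathcal H_0)-\chi_{D,\alpha}\big)-o(1).$$

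*(iv) In (b), let $V_n\in\partial\mathcal H_0$. If $\sqrt{N_n}\log(\lambda_q/\lambda_{q+1})\to\infty$, then $\mathrm P(T>z)\to\alpha$. If that sequence is bounded, then $\liminf\mathrm P(T>z)>\alpha$.*

### 5.3. Efficiency and overrejection

By (ii), relative efficiencies in the presence of a gap are ratios of the sequences $N_n$. The rank-based version of $\tilde\phi_n$ therefore keeps the efficiencies in Proposition 7.1 of HPV. When $N_n=n\iota$, part (iii) bounds the limiting local shortcoming by $(\chi_{D,\alpha}-z)/\sqrt{2\pi}$. At a tie, this is optimal to first order as $\alpha\to0$, by Proposition 4.2(iii).

Part (iv) shows that the Wald test overrejects even along some sequences with distinct eigenvalues. In the example of Section 1.1, formula (A.4) below gives $T\to a\xi+b\chi_2$ in law. Here $\xi$ is standard normal and independent of $\chi_2$, $b=5/\sqrt{73}$ and $a^2+b^2=1$. The limiting rejection probability is

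$$1-\Phi(z/a)+b\,e^{-z^2/2}\,\Phi(bz/a),$$

which is about $0.155$ at $\alpha=0.05$.

## Appendix

**Proof of Lemma 3.1.** The map $X\mapsto B^{-1}(X-\theta)$ reduces the claim to $\theta=0$ and $B=I$.

Put $v=\sqrt f$. Regularity implies that $v$ is locally absolutely continuous and that $|x|v'(|x|)\in L^2(\mathbb R^k)$. With $v_h(x)=-v'(|x|)\,x'hx/(2|x|)$,

$$v(|e^{-h/2}x|)-v(|x|)=\int_0^1v_h(e^{-th/2}x)\,dt .$$

The function $v_h$ is linear in $h$, and linear changes of variable act continuously on $L^2$. The right side is therefore $v_h+o(|h|)$ in $L^2$. So the model $V=e^h$ is differentiable in quadratic mean at $0$, with score $\frac12K(r)(UU'-I/k)$.

For $h\in\mathcal S$,

$$\mathbb E[(U'hU)\,UU']=\frac{2h}{k(k+2)},\tag{A.1}$$

so the information is $\iota$ times the identity.

Let $\Lambda_n(\mu)$ be the likelihood ratio of $h=\mu/\sqrt{n\iota}$ against $h=0$, and let $\Delta_n$ be the standardized sum of scores. By van der Vaart (1998, Theorem 7.2),

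$$\log\Lambda_n(\mu_n)=\langle\mu,\Delta_n\rangle-|\mu|^2/2+o_{\mathrm P}(1)\quad\text{whenever }\mu_n\to\mu,$$

and $\Delta_n\to Z$ in law. Couple the sample with $Z$ so that $\Delta_n-Z\to0$ in probability. Scheffé's lemma and compactness give

$$\sup_{|\mu|\le R}\mathbb E\big|\Lambda_n(\mu)-e^{\langle\mu,Z\rangle-|\mu|^2/2}\big|\to0 .$$

In particular, the singular parts vanish uniformly. Now take $\tilde\psi(Z)=\mathbb E[\psi\mid Z]$ in one direction, and $\psi=\mathbb E[\tilde\psi(Z)\mid X_1,\dots,X_n]$ in the other. ∎

**Proof of Lemma 3.2.** The pilot consists of two blocks of size $n_1=\lceil n/\log n\rceil$. Put $n_2=n-2n_1$. The notation $\tilde O$ ignores powers of $\log n$ and is uniform in $(\theta,V,G)$.

*Shape.* Apply the estimator of Tyler (1987) to the differences of disjoint pairs in the first block. After multiplication by $V^{-1/2}$, the directions of these differences are independent and uniform. The estimator is affine-equivariant and root-$n_1$ consistent, so its $\rho$-error has a parameter-free law and is $O_{\mathrm P}(n_1^{-1/2})$.

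Round it, within $1/n$, to a point $A^2$ of a countable dense set. Then $h=\ell_A(V)$ satisfies $|h|\le\delta_n$ with probability tending to one uniformly. Given the first block, the remaining vectors $X_i^*=A^{-1}X_i$ have the form $\theta^*+r_ie^{h/2}U_i$ with uniform $U_i$.

*Location.* In each coordinate of the second block, take the order statistics of ranks $\lfloor n_1/2\pm n_1^{3/5}\rfloor$. The marginals are continuous and symmetric, so the resulting box contains $\theta^*$ with probability tending to one uniformly. Let $\tilde\theta$ be its center. If its diameter exceeds $\delta_n$, set $N=0$.

For fixed $G$, we have $\mathrm P(0<r_1U_{11}\le t)\ge c_Gt$ for small $t$, where $c_G>0$; to see this, restrict $r_1$ to a bounded set. Since $n_1\delta_n\gg n_1^{3/5}$, the diameter is at most $\delta_n$ with probability tending to one, uniformly in $(\theta,V)$.

*Weights.* Fix functions $w_1,w_2,\dots\in C_c^\infty(0,\infty)$ that are dense in $C_0(0,\infty)$. Put

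$$F_j(x)=w_j(|x|)\Big(\frac{xx'}{|x|^2}-\frac Ik\Big),\qquad a_j=\frac{2\,\mathbb Ew_j(r)^2}{k(k+2)},\qquad b_j=\frac{\mathbb E[kw_j(r)+rw_j'(r)]}{k(k+2)} .$$

Evaluate each of $F_j$, $w_j(|\cdot|)^2$ and $kw_j(|\cdot|)+|\cdot|w_j'(|\cdot|)$ at $e^{h/2}x+t$. The derivatives in $(h,t)$ of orders zero to two are bounded, uniformly in $x$ and in $|h|,|t|\le1$, by a constant $M_j$. We use only indices with $\max(j,M_j)\le\log n$.

By (A.1), $F_j(rU)$ has mean zero and covariance $a_jI$. Moreover,

$$\mathbb EF_j(re^{h/2}U+t)=b_jh+\tilde O(|h|^2+|t|^2).\tag{A.2}$$

The term linear in $t$ vanishes because $F_j$ is even. By (A.1), the linear term in $h$ is the sum of $\mathbb E[rw_j']\,h/\{k(k+2)\}$, from the radius, and $\mathbb E[w_j]\,h/(k+2)$, from the direction.

Estimate $a_j$ and $b_j$ by averages over the second block, with $|X_i^*-\tilde\theta|$ in place of $r_i$. Chebyshev's inequality, a union bound and the derivative bounds show that, outside an event of uniformly vanishing probability, either the box is too large or all errors are $\tilde O(\delta_n)$.

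Among indices with $\hat a_j,\hat b_j\ge1/\log n$, choose one that maximizes $\hat b_j^2/\hat a_j$. If there is none, set $N=0$. Let $Z'$ be an independent copy of $Z$. When $N$ has been set to $0$, put $Y=Z'$. Otherwise put

$$N=\lfloor n_2\hat b_j^2/\hat a_j\rfloor,\qquad Y=(n_2\hat a_j)^{-1/2}\sum_{i>2n_1}F_j(X_i^*-\tilde\theta)+\frac{Z'}{\log n}.$$

*Proof of (i).* The case $Y=Z'$ is trivial. Otherwise, condition on a pilot outside the exceptional events above. By (A.2), $Y$ has mean

$$\sqrt Nh+\tilde O(\sqrt n\,\delta_n^2)=\sqrt Nh+\tilde O(n^{-1/6}),$$

and its covariance is $I+o(1)$. The summands are $\tilde O(n^{-1/2})$.

For any Gaussian test $\psi$, the third derivatives of $x\mapsto\mathbb E\psi(x+Z'/\log n)$ are $O(\log^3n)$. Replacing the summands one at a time by Gaussian vectors with the same mean and covariance therefore changes $\mathbb E\psi(Y)$ by $\tilde O(n^{-1/2})$. This proves (i).

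*Proof of (ii).* Integration by parts gives $b_j=\mathbb E[w_jK]/\{k(k+2)\}$. By Cauchy–Schwarz and density in $L^2(G)$, the supremum of $b_j^2/a_j$ over indices with $b_j>0$ is $\iota$. Each such index is eligible with probability tending to one. For all eligible indices, $\hat b_j^2/\hat a_j=(1+o(1))\,b_j^2/a_j$. Hence $N/n\to\iota$. ∎

**Proof of Lemma 3.3.** Changing $N_n$ to $n\iota$ amounts to multiplying the noise by $1+o(1)$. This is negligible in total variation, so assume $N_n=n\iota$. Fix $V$ and a large $R$.

Transfer an oracle test by Lemma 3.1 with $B=V^{1/2}$, and multiply the result by $1\{|Y|\le R/2\}$. At null means of norm at most $R$, the rejection probability is at most $\alpha+o(1)$. At the other null means it is at most $\mathrm P(|Z|\ge R/2)\le\alpha$. The power at $0$ drops by at most $\mathrm P(|Z|>R/2)+o(1)$.

Conversely, transfer a Gaussian test and multiply it by $1\{\sqrt{n\iota}\,\rho(\tilde V,V)\le R/2\}$, where $\tilde V$ is Tyler's estimator computed from the $X_i-\theta$. Under shape $W$, the law of $\sqrt n\,\rho(\tilde V,W)$ is tight and does not depend on $W$. The same bounds therefore apply, with the tail of this law in place of that of $|Z|$.

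Rescale, and let $n\to\infty$ and then $R\to\infty$. ∎

**Proof of Lemma 3.4.** Let $\psi_x$ be an optimal test for $\mathcal T_x$; it exists by weak compactness. The set $\mathcal I(y)=\mathbb Z^d\cap(y+(-R,R]^d)$ has $(2R)^d$ points. Let $\psi(y)$ be the average of $\psi_x(y)$ over $x\in\mathcal I(y)$.

If $Y=\mu(V)+Z$, the proportion of points of $\mathcal I(Y)$ outside $\mathcal I(\mu(V))$ is at most $\sum_{j\le d}(|Z_j|+1)/(2R)$. Hence

$$\Big|\mathbb E_{\mu(V)}\psi-(2R)^{-d}\sum_{x\in\mathcal I(\mu(V))}\mathbb E_{\mu(V)}\psi_x\Big|\le\frac dR .$$

Every $x$ in this sum has $V\in\mathcal T_x$. So $\psi$ has level at most $\alpha+d/R$, and its shortcoming is at most $\sup_xs(\mathcal T_x,\mu,\Pi)+d/R$. Rescaling completes the proof. ∎

**Proof of Proposition 3.1.** Condition on the pilot. Lemma 3.2(i) gives $\mathbb E\psi_{A,N}(Y)\le\alpha+2\varepsilon_n$ under every null distribution, which proves (i).

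For (ii), choose $\eta_n\to0$ such that $|N/(n\iota)-1|\le\eta_n$ with probability tending to one, uniformly in $(\theta,V)$. Lemmas 3.2, 3.3 and 3.4 give, for every fixed $R$,

$$S_n(\phi_n;\mathcal A)\le\sup s(\mathcal T_x,\sqrt N\ell_A,\Pi_n)+\frac{2d}{\alpha R}+o(1).\tag{A.3}$$

The supremum is over pairs $(A,N)$ with $\rho(A^2,\mathcal A)\le\delta_n$ and $|N/(n\iota)-1|\le\eta_n$, and over the pieces $\mathcal T_x$ of $\mathcal B(A^2,\delta_n)$. All these pieces lie in $\mathcal A^+$.

Take a nonempty piece and a point $Ae^gA$ in it, and put $B=Ae^{g/2}$. Since $|g|\le\delta_n$, (2.1) gives

$$\sqrt N\ell_A(V)=\sqrt Ng+\sqrt{n\iota}\,\ell_B(V)+o(1)$$

on the piece, uniformly over all pieces. The second term on the right is bounded in terms of $R$ and $d$.

Take an oracle test that attains $S_n^*(\mathcal A^+)$ to within $1/n$. Transfer it by Lemma 3.1, translate it by $\sqrt Ng$, and rescale. This shows that the supremum in (A.3) is at most $S_n^*(\mathcal A^+)+o(1)$.

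No remainder depends on $\theta$, $\mathcal A$, $\mathcal H_0$ or $\mathcal H_1$. Let $R\to\infty$ slowly. ∎

**Proof of Lemma 4.1.** Near a diagonal matrix, a symmetric matrix can be block-diagonalized along separated groups of eigenvalues, by an orthogonal matrix that depends smoothly on it and equals $I$ at the base point. To first order, this conjugation changes entry $(i,j)$ by a multiple of $\lambda_i-\lambda_j$. It therefore does not affect the derivatives of entries with $\lambda_i=\lambda_j$.

Write $V=V_0^{1/2}e^hV_0^{1/2}$. The derivative of $V_{ij}$ at $h=0$ is $(\lambda_i\lambda_j)^{1/2}h_{ij}$.

In (a), apply this to the submatrix $(V_{ij})_{i,j\ge2}$, and let $M$ be the block indexed by $J$. Put

$$\Theta(h)=\big((V_{1j})_{j\ge2},\ M-V_{11}I\big).$$

Near $V_0$, the hypothesis says that the first component vanishes and the second is negative semidefinite. These conditions define a pointed cone in a space of dimension $D$. The derivative $\Theta'(0)$ is onto on symmetric matrices and annihilates $I$, so it is onto on $\mathcal S$.

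In (b), let $M_+$, $M$ and $M_-$ be the blocks with indices in $\{1,\dots,q\}\setminus J$, in $J$, and in $\{q+1,\dots,k\}\setminus J$. Let $\bar c$ be the average of $c$ over $J$, and put

$$\tau(h)=p\operatorname{tr}M_++\bar c\operatorname{tr}M+(p-1)\operatorname{tr}M_-,\qquad\Theta(h)=(\tau(h),M^\circ).$$

Then $\sum_jc_j\lambda_j(V)=\tau+\kappa(M^\circ)$. The cone $\{\tau+\kappa(M^\circ)\le0\}$ is convex and pointed, because $\kappa$ is convex, positively homogeneous, and positive on nonzero traceless matrices.

We have $\tau'(0)h=\sum_j\bar c_j\lambda_jh_{jj}$. The matrix $\operatorname{diag}(\bar c_j\lambda_j)$ is traceless and is constant on $J$. It is nonzero because $V_0\ne I$, which follows from $p<(k-q)/k$. So $\Theta'(0)$ is again onto.

In both cases $\Theta(0)=0$, and $C$ is the inverse image of the pointed cone under $\Theta'(0)$. With a right inverse $\Theta'(0)^+$, put

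$$\Xi(h)=h+\Theta'(0)^+\{\Theta(h)-\Theta'(0)h\}.$$

Then $\Theta'(0)\Xi(h)=\Theta(h)$, as required. ∎

**Proof of Proposition 4.1.** Put $\mu_n(V)=\sqrt{n\iota}\,\Xi(\ell_{V_0^{1/2}}(V))$. By (2.1), for $V,W\to V_0$ and a suitable $B$ with $BB'=W$,

$$\mu_n(V)-\mu_n(W)=\sqrt{n\iota}\,\{\ell_B(V)+o(\rho(V,W))\}.$$

This has two consequences. First, $\operatorname{dist}(\mu_n(V),C)=(1+o(1))\sqrt{n\iota}\,\rho(V,\mathcal H_0)$. Second, on sets of diameter $O(n^{-1/2})$ approaching $V_0$, the maps $\mu_n$ and $\sqrt{n\iota}\,\ell_B$ agree up to a rigid motion and a uniform $o(1)$.

The truncation in the proof of Lemma 3.3 shows that a Gaussian envelope depends only on null means within distance $R$, up to an error that vanishes as $R\to\infty$. With Lemma 3.3, this gives the formula for $\Pi_n$.

Now apply (A.3) to $\mathcal A_n$. On each piece, $\sqrt N\ell_A$ and $\mu_n$ agree up to a rigid motion and $o(1)$. A most stringent test for $C$, moved accordingly and rescaled, has shortcoming at most $s(C)+o(1)$ on that piece. Thus $\limsup S_n(\phi_n;\mathcal A_n)\le s(C)$.

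Conversely, let $\psi_n$ be oracle tests. Transfer them by Lemma 3.1 at $V_0$, with $R\to\infty$ slowly. Along any subsequence, extract a weak limit $\psi$. For each $\mu\in\mathcal S$, the point $\mu_n^{-1}(\mu)$ eventually lies in $\mathcal A_n$, and it belongs to $\mathcal H_0$ exactly when $\mu\in C$. The power of $\psi_n$ there converges to $\mathbb E_\mu\psi$. So $\psi$ has level $\alpha$ on $C$, and $\liminf S_n(\psi_n;\mathcal A_n)\ge s(C)$.

Since $\phi_n$ is itself an oracle test, both limits equal $s(C)$. ∎

**Proof of Proposition 4.2.** By Lemma 4.1, the polar cone $C^\circ$ spans a subspace of dimension $D$ and has nonempty interior in it. For $\mu\in C^\circ$, we have $\operatorname{dist}(\mu,C)=|\mu|$.

*Parts (i) and (ii), problem (b).* If $m=1$, then $C$ is a half-space and the one-sided test attains the envelope. If $m\ge2$, then $C^\circ$ contains two linearly independent vectors. A test with $\mathbb E_0\psi\le\alpha$ that attained the envelope at both would, by the Neyman–Pearson lemma, equal the indicators of two different half-spaces. So $s(C)>0$. The statement on sequences follows by taking weak limits as above.

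*Parts (i) and (ii), problem (a).* When $m=1$, the shortcoming of the chi-square test depends only on the distance to $C$. It vanishes at distances $0$ and $\infty$, and attains $s_\chi$ at some distance $t_*>0$.

For any $m$, consider the sphere of radius $t_*$ in the subspace of matrices whose only nonzero entries are $h_{1j}=h_{j1}$, $j\ge2$. This sphere lies in $C^\circ$. The chi-square test is the unique Neyman–Pearson test of $0$ against the uniform mixture over it. Hence any test of level $\alpha$ with shortcoming at most $s_\chi$ equals the chi-square test almost everywhere.

For $m=1$, this gives $s(C)=s_\chi$ and identifies every weak limit of $\phi_n$. For $m\ge2$, there are matrices with all $h_{1j}=0$, $j\ge2$, arbitrarily far from $C$. The chi-square test has power $\alpha$ at them, so its largest shortcoming is $1-\alpha>s_\chi$. As the minimum defining $s(C)$ is attained, $s(C)>s_\chi$.

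*Part (iii).* The test that rejects when $\operatorname{dist}(Y,C)>\chi_{D,\alpha}$ has level $\alpha$. By a supporting hyperplane, its power at $\mu\notin C$ is at least $\Phi(\operatorname{dist}(\mu,C)-\chi_{D,\alpha})$. This proves the upper bound. Put $v=(D-1)(\log z)/z$. The tail estimate $\mathrm P(\chi_D>t)\asymp t^{D-2}e^{-t^2/2}$ gives $\chi_{D,\alpha}=z+v+O(1/z)$.

For the lower bound, work in the span of $C^\circ$, which is permitted by sufficiency. Let $\mathrm M$ be the law of $Y$ when $\mu$ is uniform on $C^\circ\cap\{|\mu|=z\}$. The envelope equals $1/2$ at these means. They form a fixed positive fraction of the sphere. With $t=z+v$, it follows that on $\{|y|\le t\}$,

$$\frac{d\mathrm M}{d\mathrm P_0}(y)\le O(1)\,(zt)^{-(D-1)/2}e^{zt-z^2/2}=O(e^{z^2/2}).$$

Since $\alpha\le e^{-z^2/2}/z$, any test with $\mathbb E_0\psi\le\alpha$ has $\mathrm M$-power at most $\mathrm M(|Y|>t)+O(1/z)$.

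Under $\mathrm M$, $|Y|^2=(z+\xi)^2+W$, where $\xi$ is standard normal and $W\sim\chi^2_{D-1}$ is independent of it. The event $|Y|>t$ implies $|z+\xi|\ge t-W/t$. Hence $\mathrm M(|Y|>t)\le1-\Phi(v)+O(1/z)$, and

$$s(C)\ge\Phi(v)-\tfrac12-O(1/z)=v/\sqrt{2\pi}-O(1/z).\qquad∎$$

**Proof of Proposition 5.1.**

*Step 1: two deterministic bounds.* Each factor of the product in (5.1) is proportional to $\{x_i-x_j+t(e_i-e_j)\}_+$, with $x_i\ge x_j$. Divided by $t$, it is nonincreasing on $(0,\infty)$. A likelihood ratio comparison gives

$$\hat\pi\le\mathrm P(\chi_M>L)\quad\text{whenever}\quad M\ge\gamma+\nu+\#\{\text{nonconstant factors}\}.$$

In particular, $M=k^2$ always works.

Next, if $\hat V$ stays in a compact set and $L$ is bounded, then

$$\sqrt N\rho(\hat V,\mathcal H_0)\le L+O(N^{-1/2}).$$

To see this, let $W$ have eigenvalues $e^{x_j/\sqrt N}$. In (b), give it the eigenvectors of $\hat V$. In (a), give it $\beta^0$ and the eigenvectors of the compression. Then

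$$\sqrt N\,|\log(W^{-1/2}\hat VW^{-1/2})|=L+O(N^{-1/2}).$$

In (a), $W$ satisfies the hypothesis. In (b), $\sum_jc_j\lambda_j(W)\le O(1/N)$, and adding $O(1/N)I$ restores the hypothesis because $\sum_jc_j<0$. Normalizing the determinant does not increase the distance.

The two bounds prove the first claim of (iii). For the remaining claims, we may argue along subsequences and assume that $\sqrt{N_n}\rho(V_n,\mathcal H_0)$ is bounded.

*Step 2: the limit of the test.* Let $W_n$ be a null point nearest to $V_n$. Rotate so that $W_n=\operatorname{diag}(\lambda_{n1},\dots,\lambda_{nk})$, with $\beta^0$ the first basis vector in (a). By (E), (2.1) and Skorokhod's representation, we may assume that almost surely

$$\hat V=W_n^{1/2}(I+N^{-1/2}Z_n)W_n^{1/2},\qquad Z_n\to Z_\infty=Z+\mu,\qquad N/N_n\to1.$$

Here $\mu$ is constant, and $\mu=0$ under the null.

Assume also that $W_n$ converges and that each $\sqrt{N_n}\log(\lambda_{ni}/\lambda_{nj})$ converges in $[-\infty,\infty]$. Finite limits partition the indices into *clusters*. In a cluster with largest eigenvalue $\lambda_*$, put $h_j=\lim\sqrt{N_n}\log(\lambda_{nj}/\lambda_*)$, and subtract $\sqrt N\log\lambda_*$ from $x_j$ and $y_j$. The *blocks* are the clusters, except that in (a) the index $1$ is split off as a block of its own.

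By Sylvester's law of inertia, the number of eigenvalues of $\hat V$ above $\lambda_*e^{t/\sqrt N}$ equals the number of positive eigenvalues of

$$Z_n+\operatorname{diag}\big\{\sqrt N(1-\lambda_*e^{t/\sqrt N}/\lambda_{nj})\big\}.$$

The added diagonal entries tend to $+\infty$ on earlier clusters, to $-\infty$ on later ones, and to $h_j-t$ on the cluster at hand. Take a Schur complement, and in (a) apply the argument to the compression. On each block $J$, it follows that $y_J$ converges to the ordered eigenvalues of $\operatorname{diag}(h_J)+(Z_\infty)_{JJ}$.

We use the same letters for limits. In (a), $Q\to|b|^2$, where $b=\sqrt2\,((Z_\infty)_{1j})_{j\ge2}$. In (b),

$$T\to\tau+\langle u,y-h\rangle,\qquad\tau=\lim\frac{\sqrt{N_n}\sum_jc_j\lambda_{nj}}{(\sum_jc_j^2\lambda_{nj}^2)^{1/2}}\in[-\infty,0].\tag{A.4}$$

If $\tau=-\infty$, the test eventually accepts. Otherwise $\sum_ju_j=0$.

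The order constraints between clusters recede to infinity. The limiting polyhedron $\mathcal P_\infty$ consists of the vectors that are nonincreasing within clusters and, in (b), satisfy $\tau+\langle u,x-h\rangle\le0$. It contains $h$.

Its constraint normals are linearly independent. In (b), this is because $\lim W_n\ne I$, so some cluster lies entirely within $\{1,\dots,q\}$ or entirely outside it, and $u$ has nonzero sum on that cluster.

Adding a multiple of $I$ to $Z$ changes none of the limiting quantities $T$, $L$, $e$, $\nu$ and $\hat\pi$. We may thus take $Z$ to be standard normal on all symmetric matrices, so that the limit $y$ has a density. Almost surely, all active constraints then have strictly positive multipliers. The Karush–Kuhn–Tucker conditions therefore hold with the same active set for large $n$, and $x$, $\nu$, $L$ and $e$ converge.

By dominated convergence, $\hat\pi$ tends to (5.1) with the product restricted to pairs in the same block.

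*Step 3: the level.* Let $\mu=0$. Condition on the eigenvector matrices $O_J$ of the limiting blocks. By the Jacobian of the spectral decomposition, $y$ has conditional density proportional to

$$e^{-|y-\bar h|^2/2}\prod_J\ \prod_{i<j\text{ in }J}(y_i-y_j)_+ ,$$

where $\bar h_J$ is the diagonal of $O_J'\operatorname{diag}(h_J)O_J$. By Schur's theorem, $\bar h_J$ is majorized by $h_J$. In (a), $b$ is an independent standard normal vector; there we project $(b,y)$ on $\{0\}\times\mathcal P_\infty$.

Consider the region that projects onto the relative interior of a given face. Its normal cone has dimension $\gamma+\nu$. Use polar coordinates in that cone, and condition also on $x$ and on the direction of the residual. Then $L$ has conditional density proportional to

$$\omega(t)\exp\{-t^2/2+t\langle e,\bar h-x\rangle\},\qquad t>0.\tag{A.5}$$

Up to a constant factor, $\omega$ is determined by the conditioning variables.

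In (b) with $\nu=0$, we have $e=u$ and $L=T$. Extend these rays to full lines. Since $u$ is nonincreasing within clusters, the added points of positive density are exactly those with $T<0$, and (A.5) holds for $T$ on the whole line. On such a line $\omega$ is nondecreasing, so the upper $\alpha$-quantile of $\omega(t)e^{-t^2/2}$ is positive. Accepting for $T\le0$ is therefore consistent with (5.1).

The rays and lines now partition the sample space up to a null set. We claim that $\langle e,\bar h-x\rangle\le0$.

The optimality conditions read

$$(y-x)_j=\sigma u_j+\eta_{j-1}-\eta_j ,$$

with $\sigma,\eta_j\ge0$, where $\eta_j=0$ unless the constraint $x_j\ge x_{j+1}$ is present and active. The term $\sigma u_j$ is absent in (a). Let $j$ and $j+1$ lie in one block. If $x_j=x_{j+1}$, then $e_j>e_{j+1}$ because $y_j>y_{j+1}$. Otherwise $\eta_j=0$, and

$$L(e_j-e_{j+1})=\sigma(u_j-u_{j+1})+\eta_{j-1}+\eta_{j+1}\ge0.$$

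So $e$ is nonincreasing on each block, and majorization gives $\langle e,\bar h\rangle\le\langle e,h\rangle$. Since $h\in\mathcal P_\infty$ and $e$ is normal to $\mathcal P_\infty$ at $x$, also $\langle e,h-x\rangle\le0$. This proves the claim.

By (A.5) and the monotone likelihood ratio property, the conditional rejection probability is at most $\alpha$. The limit of $\hat\pi$ has no atom at $\alpha$, so the first claim of (i) follows. At a fixed boundary point, $h=\bar h=0$ and $\mathcal P_\infty$ is a cone. Then $\langle e,x\rangle=0$, and the conditional rejection probability is exactly $\alpha$.

*Step 4: parts (ii) and (iii).* Call a cluster *critical* if it contains $1$ in (a), or both $q$ and $q+1$ in (b). It has at most $m$ elements. Given $\sigma$, the vector $x$ is the isotonic regression of $y-\sigma u$ within each cluster. On a noncritical cluster, $y-\sigma u$ is already strictly decreasing and $e$ is constant. Such clusters contribute neither to $\nu$ nor to $\omega$.

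If $m=1$, then $\omega(t)=t^{\gamma-1}$, which gives (ii).

In general, $\nu\le m-1$. The number of nonconstant factors is at most $\binom{m-1}2$ in (a) and $\binom m2$ in (b). By Step 1, the limiting test therefore rejects whenever $L>\chi_{D,\alpha}$.

Let $\mu_n$ be as in the proof of Proposition 4.1, with $N_n$ in place of $n\iota$. Step 1 gives

$$L\ge\operatorname{dist}(\mu_n(\hat V),C)-o_{\mathrm P}(1),$$

and $\mu_n(\hat V)-\mu_n(V_n)\to Z$ in law. A supporting hyperplane of $C$ at the point nearest to $\mu_n(V_n)$ now gives the bound in (iii).

*Step 5: part (iv).* Here $\tau=0$ and $\mu=0$. By (A.4) and Schur's theorem, the limit of $T$ is at least $\sum_ju_jZ_{jj}$, which is standard normal. If there is no critical cluster, then $u$ is constant on each cluster and equality holds.

If there is a critical cluster, the limit of $T$ tends to infinity with $|Z_{q,q+1}|$ when the other entries stay bounded. With positive probability it therefore exceeds $z$ while $\sum_ju_jZ_{jj}<z$. Hence every subsequential limit of $\mathrm P(T>z)$ exceeds $\alpha$. ∎

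## References

Al Mohamad, D., van Zwet, E. W., Cator, E. A. and Goeman, J. J. (2020). Adaptive critical value for constrained likelihood ratio testing. *Biometrika* **107**.

Anderson, T. W. (1963). Asymptotic theory for principal component analysis. *Ann. Math. Statist.* **34**.

Bickel, P. J. (1982). On adaptive estimation. *Ann. Statist.* **10**.

Bonnans, J. F. and Shapiro, A. (2000). *Perturbation Analysis of Optimization Problems*. Springer.

Chernoff, H. (1954). On the distribution of the likelihood ratio. *Ann. Math. Statist.* **25**.

Choi, Y., Taylor, J. and Tibshirani, R. (2017). Selecting the number of principal components: Estimation of the true rank of a noisy matrix. *Ann. Statist.* **45**.

Cox, G. and Shi, X. (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. *Rev. Econ. Stud.* **90**.

Davis, A. W. (1977). Asymptotic theory for principal component analysis: Non-normal case. *Austral. J. Statist.* **19**.

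Eaton, M. L. and Tyler, D. E. (1991). On Wielandt's inequality and its application to the asymptotic distribution of the eigenvalues of a random symmetric matrix. *Ann. Statist.* **19**.

Elliott, G., Müller, U. K. and Watson, M. W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. *Econometrica* **83**.

Hallin, M., Oja, H. and Paindaveine, D. (2006). Semiparametrically efficient rank-based inference for shape II. Optimal R-estimation of shape. *Ann. Statist.* **34**.

Hallin, M. and Paindaveine, D. (2006). Semiparametrically efficient rank-based inference for shape I. Optimal rank-based tests for sphericity. *Ann. Statist.* **34**.

Hallin, M., Paindaveine, D. and Verdebout, T. (2010). Optimal rank-based testing for principal components. *Ann. Statist.* **38**, 3245–3299.

Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory*. Springer.

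Paindaveine, D., Peralvo Maroto, L. and Verdebout, T. Rank tests for PCA under weak identifiability. Preprint.

Paindaveine, D., Remy, J. and Verdebout, T. (2020a). Testing for principal component directions under weak identifiability. *Ann. Statist.* **48**, 324–345.

Paindaveine, D., Remy, J. and Verdebout, T. (2020b). Sign tests for weak principal directions. *Bernoulli* **26**.

Perry, R., Panigrahi, S., Bien, J. and Witten, D. (2024). Inference on the proportion of variance explained in principal component analysis. arXiv:2402.16725.

Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. *Ann. Statist.* **3**.

Tyler, D. E. (1987). A distribution-free M-estimator of multivariate scatter. *Ann. Statist.* **15**.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
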